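\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\DC}{\mathcal{DC}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Disoriented homology from one sheet of a double branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Owens and Strle that the disoriented homology of a surface in the 4-ball, with its Gordon-Litherland type pairing, computes the homology and intersection pairing of the double branched cover.

The cover splits into two sheets over the part of the ball that is visible from the centre. Recording where a chain leaves one of these sheets gives a map to the chains of the projected surface, and this map induces the isomorphism. The pairing is found by intersecting with a cone. No handle decomposition or Kirby diagram of the cover is needed.
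\end{abstract}

\maketitle

\section{Introduction}

Many obstructions in knot theory are read from the homology and intersection pairing of a double branched cover of the 4-ball, so one would like to compute these from a picture in the 3-sphere. Gordon and Litherland \cite{gl} did this when the branch set is pushed in from an embedded surface in $S^3$. The second homology of the cover is then the first homology of the surface, and the pairing is $\lk(a,\tau b)$, where $\tau b$ is the push-off of $b$ to both sides.

Owens and Strle \cite{os} extended this to every properly embedded compact surface $F\subset B^4$. They describe $F$ by its radial projection $F_s\subset S^3$, divided into handles. The core of each handle is given a \emph{disorientation}, that is, an orientation which reverses whenever the core passes through a handle of lower index. The disoriented handles generate a chain complex $\DC_*(F_s^\flat)$, and the formula $\lk(a,\tau b)$ gives the \emph{GL-pairing} $\lambda$ on its first homology. The purpose of this paper is to give a simpler proof of their main result \cite[Theorems 2 and 9.3]{os}.

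\begin{maintheorem}\label{thm:surface}
Let $F\subset B^4$ be a properly embedded compact surface, which may be disconnected, be nonorientable or have closed components. For any description $F_s$ of $F$ and any disorientations of its handles,
$$H_*(\DC_*(F_s^\flat))\cong\widetilde H_{*+1}(\Sigma_2(B^4,F)).$$
The GL-pairing is well defined on $H_1(\DC_*(F_s^\flat))$, and the isomorphism carries it to the intersection pairing of $\Sigma_2(B^4,F)$.
\end{maintheorem}

The same argument, one dimension lower, proves their theorem on tangles \cite[Theorem 1]{os}.

\begin{maintheorem}\label{thm:tangle}
Let $L\subset B^3$ be a link or tangle, and let $P^\flat$ be its projection, with a bridge decomposition and disoriented overbridges. Then
$$H_*(\DC_*(P^\flat))\cong\widetilde H_{*+1}(\Sigma_2(B^3,L)).$$
\end{maintheorem}

The proof in \cite{os} builds a handle decomposition of the cover, follows the attaching spheres of the 2- and 3-handles over the lower handles, and compares the pairings crossing by crossing in a Kirby diagram. Separate arguments show that $\lambda$ is well defined, is symmetric and vanishes on boundaries. We replace these steps by one map $\gamma$ from chains in the cover to chains in $F_s$. It anticommutes with the boundary for a formal reason, so no attaching maps have to be examined. Disorientations appear because a path changes sheets when it crosses the projection. The pairing comes from one explicit 2-cycle, and the properties of $\lambda$ are then consequences. Our argument does not yield the Kirby diagrams of \cite{os}, which carry more information than the theorem.

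Several ingredients have earlier sources. Cutting the ball along the trace of a pushed-in surface is a method of Kauffman \cite{k}, used by Gordon-Litherland \cite{gl} and Akbulut-Kirby \cite{ak}; see \cite{o} for an account. Lifting a cell structure built from a cone goes back to Reidemeister and Perko; see \cite{ck}. Lemma \ref{lem:cells} below is a homological version of the handle theorem \cite[Theorem 7.1]{os}, and the link between disorientations and orientations of attaching spheres was observed in \cite{os}. From that paper we use only definitions.

Sections \ref{sec:surfaces} and \ref{sec:disoriented} recall these definitions. The map $\gamma$ is constructed in Section \ref{sec:sheets}. We obtain the isomorphisms of homology groups in Section \ref{sec:homology} and identify the pairing in Section \ref{sec:pairing}.

\section{Descriptions of surfaces in the 4-ball}\label{sec:surfaces}

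A \emph{$k$-handle}, for $k=0,1,2$, is an embedded disk $h=B^k\times B^{2-k}$ in $S^3$. Its core is $B^k\times\{0\}$ and its attaching region is $\partial_-h=\partial B^k\times B^{2-k}$. Given finitely many handles, write $P_k$ for the union of those of index at most $k$, and put $P_{-1}=L_{-1}=\emptyset$. The handles form a \emph{description} if the following hold.
\begin{itemize}
\item Handles of equal index are disjoint, and each $k$-handle $h$ meets the link $L_{k-1}$ exactly in $\partial_-h$. The link $L_k$ is obtained from $L_{k-1}$ by replacing each such $\partial_-h$ with $B^k\times\partial B^{2-k}$.
\item Away from their attaching regions, the 1-handles meet $P_0$ only by passing through its interior in ribbon singularities. Thus $F_r:=P_1$ is a ribbon-immersed surface with boundary $L_1$.
\item The 2-handles are in general position, with interiors transverse to $F_r$.
\end{itemize}
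We write $F_s=P_2$. A point of $P_k$ is \emph{regular} if $P_k$ is an embedded surface without boundary near that point.

For $J\subset[0,1]$ and $Q\subset S^3$ let $JQ=\{tq: t\in J,\ q\in Q\}$. Put $r_k=(k+1)/4$, so that $r_{-1}=0$ and $r_3=1$. The surface determined by the description is
\begin{equation}\label{eq:F}
F=\bigcup_{k=0}^2\Big([r_k,r_{k+1}]L_k\ \cup\bigcup_{k\text{-handles }h}r_kh\Big).
\end{equation}
This is the surface associated to $F_s$ in \cite[Section 3]{os}, with its handles flattened along radii and its corners left unrounded. Every properly embedded compact surface is isotopic to one of this form (see \cite[Section 6.2]{gs}), and to say that $F_s$ describes a surface is to say that the surface is isotopic to \eqref{eq:F}. We therefore work with \eqref{eq:F}, in the piecewise linear category.

Let $\pi:X=\Sigma_2(B^4,F)\to B^4$ be the double branched cover. No meridian of $F$ lifts to a closed loop, and $X$ is oriented so that $\pi$ preserves orientation.

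\section{Disoriented homology and the GL-pairing}\label{sec:disoriented}

\subsection{The disoriented complex}
The set $P_{k-1}$ cuts the core of a $k$-handle $h$ into \emph{pieces}. For $k=1,2$, a \emph{disorientation} of $h$ orients these pieces so that, compared with an orientation of the whole core, the sign changes whenever one crosses $P_{k-1}$ at a regular point. This rule determines the disorientation up to an overall sign. The core of a 0-handle is taken to be a positive point. Let $h^\flat$ be the $k$-chain which is the sum of the oriented pieces.

The complex $\DC_*=\DC_*(F_s^\flat)$ of \cite[Definition 5.3]{os} has $\DC_{-1}=\zz$, and for $k\ge0$ the group $\DC_k$ is free on the chains $h^\flat$ of the $k$-handles. Each 0-handle has boundary $1$. The boundary of a disoriented 1-handle is the signed count of the ends of its pieces on each 0-handle. For a 2-handle $d$, the coefficient of $h^\flat$ in the boundary of $d^\flat$ is the number of times the 1-cycle $\partial d^\flat\subset F_r$ runs over $h$ at an attaching arc, counted with sign relative to $h^\flat$.

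We place $\DC_*$ inside an ordinary chain complex. Let
$$D_{-1}=\widetilde H_{-1}(P_{-1})=\zz,\qquad D_k=H_k(P_k,P_{k-1})\quad(k\ge0),$$
with the connecting homomorphisms as differentials. The group $D_1$ is free on the pieces of the 1-handles. In each degree the $h^\flat$ are independent in $D_k$, so $\DC_k\subset D_k$, and the two differentials plainly agree on $\DC_0$ and $\DC_1$. The rule for a 2-handle reads off the coefficient of an end piece of $h$ in the class $[\partial d^\flat]\in D_1$. So the differentials also agree on $\DC_2$ as soon as that class lies in $\DC_1$. This will follow from Proposition \ref{prop:homology}.

\subsection{The pairing}
Around each ribbon singularity choose a cube $[-2,2]^3$ in which the 0-handle is $\{z=0\}$ and the 1-handle is $\{x=0,\ |y|\le1\}$, with core the $z$-axis. Let $\ell$ be the sum of the two vertical segments from $(0,0,\pm2)$ to the origin and the two horizontal segments from the origin to $(\pm2,0,0)$. A 1-cycle in $F_r$ is \emph{disoriented} if it is a multiple of $\ell$ inside each cube. We take such cycles to miss $L_1$. Their classes form the subgroup $DH_1(F_r)\subset H_1(F_r)$.

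\begin{lemma}\label{lem:cycles}
The map $H_1(F_r)\to D_1$ is injective and takes $DH_1(F_r)$ onto the kernel of $\partial:\DC_1\to\DC_0$.
\end{lemma}

\begin{proof}
Since $H_1(P_0)=0$, the map is injective with image the kernel of $D_1\to D_0$. A disoriented cycle has equal multiplicities on the two pieces at a ribbon singularity when both are directed towards it, so its image lies in $\DC_1$.

Conversely, take a combination of the $h^\flat$ in the kernel. In each cube it is a multiple of the vertical half of $\ell$; add the same multiple of the horizontal half. The boundary of the resulting chain has total multiplicity zero on each 0-handle. A 0-handle stays connected when the cubes are removed, so we can close the chain up by arcs in $P_0$ outside the cubes.
\end{proof}

Thus $H_1(\DC_*)$ is a quotient of $DH_1(F_r)$. The \emph{double push-off} of a disoriented cycle $b$ is the following cycle $\tau b$ in $S^3\smallsetminus F_r$. Outside the cubes, push each edge of $b$ off $F_r$ to both sides. Inside a cube, replace $\ell$ by the four arcs
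$$(s,0,2t)\longrightarrow(s,0,t)\longrightarrow(2s,0,t),\qquad s,t\in\{\pm1\}.$$
The GL-pairing is given by $\lambda([a],[b])=\lk(a,\tau b)$. We do not assume that it is well defined.

Each edge of $b$, including each of the four segments of $\ell$, has one parallel copy in $\tau b$ on either side of $F_r$. The strips between the edges and their copies form a 2-chain $A$ in $S^3$; in a cube they make up four L-shaped regions in the plane $y=0$. All we shall need to know about $\tau b$ is this:
\begin{equation}\label{eq:A}
\parbox{0.82\textwidth}{$\partial A=\tau b-2b$, the strips meet $F_r$ only along $b$, and each edge of $b$ borders two strips, one on each side of $F_r$.}
\end{equation}

\section{The two sheets of the double branched cover}\label{sec:sheets}

Let
$$W=\bigcup_{k=0}^2\,[r_k,1]P_k,\qquad U=B^4\smallsetminus W.$$
So $W$ is the shadow cast by $F$ when a light is placed at the origin, and it contains $F$. The open set $U$ is star-shaped. Hence $\pi^{-1}(U)$ consists of two \emph{sheets} $U_+$ and $U_-$, each mapped homeomorphically onto $U$. Let $o_\pm\in U_\pm$ be the lifts of the origin.

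\begin{lemma}\label{lem:sheets}
Suppose that $r_k<r<r_{k+1}$, or that $k=2$ and $r=1$. Let $\alpha\subset S^3$ be a short arc crossing $P_k$ transversely at a regular point. Then each lift of $r\alpha$ to $X$ has its two ends in different sheets.
\end{lemma}

\begin{proof}
Sliding $\alpha$ a little, we may assume that the crossing point is interior to a handle of $P_k$. The triangle $[0,r]\alpha$ then meets $F$ once, transversely, so its boundary is a meridian of $F$. Its two radial sides lie in $U$. If both ends of a lift of $r\alpha$ were in one sheet, we could lift the radial sides to that sheet and obtain a closed lift of the meridian.
\end{proof}

Triangulate $S^3$ so that the handles and their cores are subcomplexes. Divide $B^4$ into the origin, the \emph{level cells} $r_k\sigma$ and the \emph{radial cells} $(r_{k-1},r_k)\sigma$, where $0\le k\le3$ and $\sigma$ is an open simplex. Then $F$ and $W$ are subcomplexes, and the cells lift to a cell structure on $X$. Write $C_*$ for cellular chains, augmented by $\zz$ in degree $-1$ except in the case of pairs. Let $X_k$ be the preimage of the closed ball of radius $r_k$, so that
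$$\{o_+,o_-\}=X_{-1}\subset X_0\subset X_1\subset X_2\subset X_3=X.$$

Define $\theta:C_*(X)\to C_*(B^4)$ by keeping only the upper sheet:
$$\theta(\kappa)=\begin{cases}\pi(\kappa)&\text{if the cell $\kappa$ lies in $U_+$,}\\ 0&\text{otherwise,}\end{cases}$$
and $\theta=0$ in degree $-1$. This is not a chain map, and we put
$$\delta=\partial\theta-\theta\partial.$$
The faces of a cell in either sheet lie in that sheet or over $W$, and the faces of a cell over $W$ lie over $W$. Therefore $\delta$ sends a cell $\kappa\subset U_+$ to the part of $\partial\pi(\kappa)$ in $W$, and it kills all other cells. (A vertex of $U_+$ goes to $1\in C_{-1}(W)$.) Radial projection $W\to F_s$ induces a chain map $p$, which sends $r_k\sigma$ to $\sigma$ and kills radial cells. Define
$$\gamma=p\delta:C_{*+1}(X)\longrightarrow C_*(F_s).$$
All of these maps commute with subdivision of the triangulation.

\begin{lemma}\label{lem:gamma}
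We have $\partial\gamma=-\gamma\partial$, and $\gamma$ takes $C_{*+1}(X_k)$ into $C_*(P_k)$ for $-1\le k\le2$.
\end{lemma}

\begin{proof}
The first claim holds because $\partial\delta=-\partial\theta\partial=-\delta\partial$. For the second, the part of $W$ of radius at most $r_k$ projects into $P_k$.
\end{proof}

\section{The homology of the double branched cover}\label{sec:homology}

\begin{lemma}\label{lem:cells}
For $0\le k\le3$ the homology $H_*(X_k,X_{k-1})$ is concentrated in degree $k+1$. It has a basis represented by relative cycles $e_h$, one for each $k$-handle $h$, such that $\gamma(e_h)=h^\flat$.
\end{lemma}

\begin{proof}
Let $I=(r_{k-1},r_k)$, and let $Y$ be the double cover of $S^3$ branched along $L_{k-1}$. The part of $X$ over the shell $IS^3$ is $I\times Y$. Let $Z$ be the part of $X$ over the sphere $r_kS^3$, and let $\varphi:Y\to Z$ be given by moving radially outwards. The complex $C_*(X_k,X_{k-1})$ is generated by the cells of $Z$ and the cells $I\times\kappa$ with $\kappa\subset Y$, and
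$$\partial(I\times\kappa)=\varphi(\kappa)-I\times\partial\kappa.$$
It is thus the mapping cone of $\varphi$ on unaugmented chains. As $\varphi$ is onto, the quotient by the subcomplex $I\times\ker\varphi$ is the cone of an isomorphism and is acyclic. So this subcomplex carries all the homology.

At radius $r_k$ the branch set is the union of $L_{k-1}$ and the $k$-handles. Hence $\varphi$ identifies two cells precisely when they are the two lifts of a simplex of $h\smallsetminus\partial_-h$, for some $k$-handle $h$. The set $h\smallsetminus\partial_-h$ is contractible and misses $L_{k-1}$, so $h$ has two lifts $h'$ and $h''$ to $Y$, which meet exactly over $\partial_-h$. The map $\sigma\mapsto\sigma'-\sigma''$ now gives an isomorphism of complexes
$$\bigoplus_{k\text{-handles }h}C_*(h,\partial_-h)\cong\ker\varphi.$$
The homology of $(h,\partial_-h)$ is a single $\zz$ in degree $k$, generated by the oriented core $c$. The chains $e_h=I\times(c'-c'')$ therefore represent a basis.

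Let $\sigma$ be a $k$-simplex of $c$, oriented as $c$ is. It misses $P_{k-1}$, so the cell $I\sigma$ lies in $U$. Put $\mu(\sigma)=1$ if its lift to $U_+$ is $I\times\sigma'$, and $\mu(\sigma)=-1$ if that lift is $I\times\sigma''$. The outer face $r_k\sigma$ of $I\sigma$ lies in $W$, the inner face lies in $U$, and the other faces are radial. So $\gamma$ sends the lift in $U_+$ to $\sigma$ and kills the other lift, which gives
$$\gamma(e_h)=\sum_\sigma\mu(\sigma)\,\sigma.$$
The sign $\mu$ records which sheet contains $I\times c'$ over a given point of $c$. It is constant on each piece of $c$, and by Lemma \ref{lem:sheets} it changes on crossing $P_{k-1}$ at a regular point. Thus $\gamma(e_h)=\pm h^\flat$, and we choose the labels $h'$, $h''$ to make the sign positive.
\end{proof}

\begin{proposition}\label{prop:homology}
The groups $\DC_k$ form a subcomplex of $D_*$, and $\gamma$ induces isomorphisms
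$$\widetilde H_{k+1}(X)\cong H_k(\DC_*).$$
It also induces an isomorphism $H_2(X_1)\cong DH_1(F_r)$, under which the map $H_2(X_1)\to H_2(X)$ becomes the quotient map $DH_1(F_r)\to H_1(\DC_*)$.
\end{proposition}

\begin{proof}
Let $E_{-1}=\widetilde H_0(X_{-1})$ and $E_k=H_{k+1}(X_k,X_{k-1})$ for $k\ge0$, with the connecting homomorphisms as differentials. By Lemma \ref{lem:cells}, each stage of the filtration has homology in just one degree. The argument that identifies cellular with singular homology \cite[Section 2.2]{h} therefore gives $\widetilde H_{k+1}(X)\cong H_k(E_*)$, where a $(k+1)$-cycle in $X_k$ corresponds to its class in $E_k$. It also gives $H_2(X_1)=\ker(E_1\to E_0)$.

By Lemma \ref{lem:gamma}, $\gamma$ induces maps $E_k\to D_k$ which anticommute with the differentials. They send the basis $\{e_h\}$ to the basis $\{h^\flat\}$ of $\DC_k$, and the generator $o_+-o_-$ of $E_{-1}$ to $1$. So they identify $E_*$ with $\DC_*\subset D_*$, up to the sign of the differential. This proves the first statement, and the second follows using Lemma \ref{lem:cycles}.
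\end{proof}

This establishes the isomorphism in Theorem \ref{thm:surface}.

\begin{proof}[Proof of Theorem \ref{thm:tangle}]
Take the handles to be the arcs $B^k\times B^{1-k}$ in $S^2$, with the underbridges as 0-handles and the overbridges as 1-handles. Then \eqref{eq:F} is the tangle. The complex $\DC_*(P^\flat)$ is spanned by the disoriented handles, with the same rules for the differentials in degrees $0$ and $1$ as before. The proofs of Lemmas \ref{lem:sheets}, \ref{lem:gamma} and \ref{lem:cells}, and of the first statement of Proposition \ref{prop:homology}, apply with $S^2$ in place of $S^3$.
\end{proof}

\section{The intersection pairing}\label{sec:pairing}

\begin{proposition}\label{prop:pairing}
Let $a$ and $b$ be disoriented cycles, and let $\xi,\eta\in H_2(X_1)$ be the classes with $\gamma(\xi)=[a]$ and $\gamma(\eta)=[b]$. Then the intersection number of $\xi$ and $\eta$ in $X$ is $\lk(a,\tau b)$.
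\end{proposition}

\begin{proof}
The intersection number can be computed over a ball of radius between $r_1$ and $r_2$, where $F$ is the surface described by $F_r$ alone. So we may assume that there are no 2-handles. Then $W\cap S^3=F_r$, and $\gamma:H_2(X)\to H_1(F_r)$ is injective by Proposition \ref{prop:homology}. Subdivide so that $b$, $\tau b$ and the chain $A$ of \eqref{eq:A} are simplicial.

We use three pieces of notation. For a 1-cycle $c$ in $S^3$, let $Kc$ be its cone to the origin, so that $\partial Kc=c$. For a chain $w$ whose open cells lie in $U$, let $w_+$ be its lift to $U_+$. Finally, let $\tr:C_*(B^4)\to C_*(X)$ be the transfer, the chain map which sends a cell to the sum of a lift and the image of that lift under the covering involution.

We claim that $\eta$ is represented by
$$v=(K\tau b)_+-A_+-\tr(Kb).$$
Each edge of $b$ borders two strips of $A$, on opposite sides of $F_r$. Their lifts to $U_+$ border different lifts of the edge, since otherwise an arc crossing from one strip to the other would contradict Lemma \ref{lem:sheets}. Hence
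$$\partial A_+=(\tau b)_+-\tr b,$$
and $v$ is a cycle. Let $V$ be the part of $Kb$ lying in $W$. Then $\theta\tr(Kb)=Kb-V$, so
$$\delta v=\partial\theta v=\partial(K\tau b-A-Kb+V)=\tau b-(\tau b-2b)-b+\partial V=b+\partial V.$$
The cells of $V$ are radial, so $\gamma(v)=b$. The claim follows from the injectivity of $\gamma$.

The chain $A_+$ lies in $\partial X$, and $\tr(Kb)$ is the transfer of a class in $H_2(B^4,S^3)=0$. So the image of $\eta$ in $H_2(X,\partial X)$ is represented by the cone $(K\tau b)_+$, which is contained in the open set $U_+$. Represent $\xi$ by a cycle $u$ in $X_1$. Only the part of $u$ in $U_+$ can meet the cone, and $\pi:U_+\to U$ is an orientation-preserving homeomorphism. Therefore
$$\xi\cdot\eta=u\cdot(K\tau b)_+=\theta u\cdot K\tau b,$$
where the last intersection number is taken in $B^4$.

The boundary of $\theta u$ is $\delta u$, which lies in $W$. Enlarge $\theta u$ by sweeping this boundary radially out to $S^3$. The sweep stays in $W$ and so misses $K\tau b$, and the enlarged chain has boundary $\gamma(u)$. The intersection number of two 2-chains in $B^4$ with disjoint boundaries in $S^3$ is the linking number of those boundaries \cite[Section 4.5]{gs}. Since $\gamma(u)$ is homologous to $a$ within $F_r$, which misses $\tau b$, we conclude that
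\[
\xi\cdot\eta=\lk(\gamma(u),\tau b)=\lk(a,\tau b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Proposition \ref{prop:homology} gives the isomorphism. By Proposition \ref{prop:pairing}, $\lk(a,\tau b)$ is the intersection number of the classes in $H_2(X)$ that correspond to the images of $[a]$ and $[b]$ in $H_1(\DC_*)$. In particular it depends only on those images. So $\lambda$ is a well-defined symmetric bilinear form on $H_1(\DC_*)$, and the isomorphism carries it to the intersection pairing of $X$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ak} S.~Akbulut and R.~Kirby, \emph{Branched covers of surfaces in 4-manifolds}, Math. Ann. \textbf{252} (1980), 111--131.

\bibitem{ck} P.~Cahn and A.~Kjuchukova, \emph{Linking numbers in three-manifolds}, arXiv:1611.10330.

\bibitem{gs} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, Amer. Math. Soc., 1999.

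\bibitem{gl} C.~McA.~Gordon and R.~A.~Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{h} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{k} L.~H.~Kauffman, \emph{Branched coverings, open books and knot periodicity}, Topology \textbf{13} (1974), 143--160.

\bibitem{o} B.~Owens, \emph{Knots and 4-manifolds}, lecture notes from Winter Braids IX, arXiv:2112.10706.

\bibitem{os} B.~Owens and S.~Strle, \emph{Disoriented homology and double branched covers}, Canad. J. Math., published online 2022, doi:10.4153/S0008414X22000591; arXiv:2207.09358.

\end{thebibliography}

\end{document}
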